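# Freedom in the Expansion of the Perturbed Burgers Equation: Bounds in All Orders for All Bounded Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is shown that, for every perturbation of the Burgers equation in conservation form and for arbitrary smooth bounded initial data, the obstacles to asymptotic integrability can be kept out of the Normal Form in all orders. The corrections then grow at most like powers of $\log t$. They are bounded for all data if and only if the viscosity equals one half of the second derivative of the flux. The expansion approximates sufficiently regular exact solutions for times as long as any fixed power of $1/\varepsilon$. For weak waves in an ideal gas, the first-order correction proposed by Zarmi is bounded for all data only when $\gamma=3$. A change of the spatial coordinate makes the first-order correction bounded for every $\gamma$, and for every first-order perturbation.

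---

The Burgers equation governs weak waves in dissipative media at leading order, and is linearized by the Hopf–Cole transformation. This property is usually lost when higher-order terms are restored. As for the KdV equation [1, 2], the order-by-order reduction to an integrable Normal Form (NF) meets obstacles. For the Burgers equation they appear already in first order [3, 4].

Veksler and Zarmi [5] proposed to keep the NF integrable and to absorb the first-order obstacle in a non-polynomial correction. Zarmi [6] applied this algorithm to an ideal gas. The method is useful only if the correction does not grow secularly. Both papers state that a proof is lacking, and rely on numerical evidence for one- and two-wave solutions. In this note, bounds are proved in all orders and for all smooth bounded data, with no assumption of smallness, decay or wave structure, and the exact condition for boundedness is found. Nothing is claimed about the KdV examples of [6]. The substitutions used there are polynomial near-identity transformations, which cannot change whether an obstacle is present [1, 2].

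Through first order, the perturbed equation reads

$$w_t=2ww_x+w_{xx}+\varepsilon\left(3\alpha_1w^2w_x+3\alpha_2ww_{xx}+3\alpha_3w_x^2+\alpha_4w_{xxx}\right)+O(\varepsilon^2),\tag{1}$$

and the standard analysis [3, 4] meets an obstacle unless

$$2\alpha_1-\alpha_2-2\alpha_3+\alpha_4=0 .\tag{2}$$

The substitution $w\to w+\tfrac32\varepsilon(\alpha_2-\alpha_3)w^2$, used in [5, 6], brings Eq. (1) to conservation form. We study the general equation of that form, through any order $N\ge1$:

$$w_t=\partial_xF[w],\qquad F=w^2+w_x+\sum_{n=1}^N\varepsilon^nF_n[w],\qquad F_n=h_nw^{n+2}+a_nw^nw_x+\cdots.\tag{3}$$

Here $\varepsilon\geq 0$, and $F_n$ is any differential polynomial of weight $n+2$, the weight of $\partial_x^jw$ being $j+1$. The monomials not displayed contain at least two derivatives in total. Define the flux $H$, the viscosity $a$, and the numbers $b_n$ by

$$H(k)=k^2+\sum_{n=1}^N\varepsilon^nh_nk^{n+2},\qquad a(k)=1+\sum_{n=1}^N\varepsilon^na_nk^n,\qquad b_n=a_n-\binom{n+2}{2}h_n .\tag{4}$$

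Let $p$ be the smallest $n$ with $b_n\neq0$. If there is none, put $p=\infty$ and $\lfloor n/p\rfloor=0$. Thus $p$ is the first order in which $\nu=2a/H''$ differs from 1. The function $\nu$ is the viscous central invariant, introduced by Arsie, Lorenzoni and Moro [7] in the classification of integrable conservation laws.

The symmetries of the Burgers equation are $S_j=\partial_xB_j$, where

$$B_j[u]=(\partial_x+u)^j1=u^j+\binom j2u^{j-2}u_x+\cdots .$$

We seek an expansion whose zero-order term obeys an integrable NF:

$$w=u+\sum_{n=1}^N\varepsilon^nu^{(n)},\qquad u_t=S_2[u]+\sum_{n=1}^N\varepsilon^nh_nS_{n+2}[u]+O(\varepsilon^{N+1}).\tag{5}$$

In first order, this is the choice of [5, 6]. The part of $F$ left out of the NF is

$$V=\sum_{n=1}^N\varepsilon^nV_n,\qquad V_n=F_n-h_nB_{n+2}=b_nw^nw_x+(\text{monomials with at least two derivatives}).\tag{6}$$

The initial datum $w_0$ is any smooth function with $|w_0|\le M$ (we take $M\ge1$) and with all derivatives bounded. Unless stated otherwise, constants depend on $F$ and on these bounds, but not on $t$, $x$ or the small parameter $\varepsilon$.

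With $u=\phi_x/\phi$, the NF becomes $\phi_t=H(\partial_x)\phi$. This equation may be ill posed, so we use the freedom in the $O(\varepsilon^{N+1})$ term of Eq. (5) and replace $H$ by

$$\Omega(k)=k^2+\left(H(k)-k^2\right)e^{-(\varepsilon k/\delta)^{4N}}.$$

With $z=\varepsilon k/\delta$, one has $\Omega''-2=\sum_n h_n\delta^n\partial_z^2(z^{n+2}e^{-z^{4N}})$, and these second derivatives are bounded for $|\mathrm{Re}\,z|\le1$. Fix $\delta$ small, and let $R$ be a large number, chosen below in terms of $M$. For $\varepsilon\le\delta/R$,

$$|\Omega''(k)-2|\le\tfrac14,\qquad|\Omega(k)-H(k)|\le C\varepsilon^{N+1}|k|^{N+3}\qquad(|\mathrm{Re}\,k|\le R).\tag{7}$$

The zero-order term is defined by

$$u=\frac{\phi_x}{\phi},\qquad\phi(t)=K_t*\phi_0,\qquad\phi_0=e^{\int_0^xw_0},\qquad K_t(x)=\frac1{2\pi}\int e^{(k+i\xi)x+t\Omega(k+i\xi)}d\xi .\tag{8}$$

The kernel is real and does not depend on the choice of $k\in[-R,R]$. For $\varepsilon=0$ it is the heat kernel.

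To define the corrections, introduce the potential $q$, with $q_x=w$ and $q_t=F$. The function $\Phi=e^q$ obeys $\Phi_t=H(\partial_x)\Phi+\Phi V[w]$. Up to terms of order $\varepsilon^{N+1}$, the ratio $Y=\Phi/\phi$ therefore obeys

$$Y=1+\mathcal I\,\mathcal N(Y),\qquad\mathcal N(Y)=Y\,V\!\left[u+\frac{Y_x}{Y}\right],\qquad\mathcal If(t)=\frac1{\phi(t)}\int_0^tK_{t-s}*(\phi f)(s)\,ds.\tag{9}$$

One expands $Y=1+\sum\varepsilon^nY_n$, keeping $u$ and $\mathcal I$ unexpanded. If $[\varepsilon^n]$ denotes the coefficient of $\varepsilon^n$, then

$$Y_n=\mathcal I\,[\varepsilon^n]\mathcal N(Y),\qquad u^{(n)}=\partial_x[\varepsilon^n]\log Y .\tag{10}$$

This determines the corrections recursively, by quadratures, with zero initial values. Writing $\Lambda(t)=\log(e+t)$, the results are the following.

**(A)** *For small $\varepsilon\ge0$, the function $u$ is bounded with all its $x$-derivatives, and obeys the NF with a remainder that is $O(\varepsilon^{N+1})$ uniformly in $t$ and $x$. For $1\le n\le N$ and $j\ge0$,*

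$$|\partial_x^ju^{(n)}(t,x)|\le C_{j}\,\Lambda(t)^{\lfloor n/p\rfloor}\qquad(t\ge0,\ x\in\mathbb R).\tag{11}$$

*In particular, all corrections of order below $p$ are bounded.*

**(B)** *If $p<\infty$, there is a datum $w_0$ for which the correction $u^{(p)}$, evaluated at $\varepsilon=0$, obeys*

$$\limsup_{t\to\infty}\ \frac{\sup_x|u^{(p)}(t,x)|}{\log t}>0 .\tag{12}$$

*This remains true if $u^{(p)}$ is given any bounded initial value.*

**(C)** *Let $n\ge0$, $J\ge1$ and $N\ge n+4J$. Suppose that $w$ solves $w_t=\partial_x(F[w]+\varepsilon^{N+1}g)$, $w(0)=w_0$, for $0\le t\le T_0\le\varepsilon^{-J}$. Suppose that $|w|\le M$, and that $w$, $g$ and all their $x$-derivatives are bounded uniformly in $\varepsilon,t,x$. Then, for small $\varepsilon$,*

$$\Big|w-u-\sum_{i=1}^n\varepsilon^iu^{(i)}\Big|\le C\varepsilon^{n+1}\Lambda(t)^{\lfloor(n+1)/p\rfloor}\qquad(0\le t\le T_0).\tag{13}$$

The hypotheses of (C) hold, for every $N$, for weak solutions $v=\varepsilon w(\varepsilon^2t,\varepsilon x)$ (weak in the sense of small amplitude) of any viscous conservation law $v_t=\partial_x(h(v)+A(v)v_x)$ with smooth $h=v^2+O(v^3)$ and $A=1+O(v)$. This follows from the maximum principle and the classical estimates for uniformly parabolic equations [8].

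The proofs rest on one observation. The derivatives of $u$ need not decay, since shocks persist. However, the integral in Eq. (9) averages them with a weight that rarely sits on a shock. In this average, $u_x$ decays like an inverse time, and terms with more derivatives decay faster. Averaging against an adjoint solution is the idea of Evans' method [9]. The logarithm is of the same origin as the one in the optimal vanishing-viscosity rate of Chaintron and Daudin [10]. For small localized data, the irrelevance of higher-order terms was established in [11].

The first step is to estimate the kernel. For $\tau\ge0$, let $k_\tau(x)$ minimize $kx+\tau\Omega(k)$ over $-R\le k\le R$. Put

$$E_\tau=e^{k_\tau x+\tau\Omega(k_\tau)},\qquad W_\tau=\frac{E_\tau}{\sqrt{1+\tau}},\qquad G_\tau=\frac{\tau^{-1/2}E_\tau}{1+(x+\tau\Omega'(k_\tau))^2/\tau},$$

the last for $\tau>0$. We call the interval on which $x+\tau\Omega'(k_\tau)=0$ the inner zone. It contains $|x|\le7R\tau/4$. Outside it, $k_\tau=\pm R$.

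For real $k$, set $\Theta(\xi)=\Omega(k+i\xi)-\Omega(k)-i\xi\Omega'(k)$. By Eq. (7),

$$|\Theta+\xi^2|\le\xi^2/8,\qquad|\Theta'|\le3|\xi|,\qquad|\Theta''|\le3 .$$

Rescaling $\xi$ by $\sqrt\tau$ in Eq. (8), and integrating by parts twice, gives

$$|(\partial_x-k)^jK_\tau(x)|\le\frac{C_j\,\tau^{-(j+1)/2}\,e^{kx+\tau\Omega(k)}}{1+(x+\tau\Omega'(k))^2/\tau}\qquad(|k|\le R),\tag{14}$$

with absolute constants. For $k=k_\tau(x)$, the right-hand side is $C_j\tau^{-j/2}G_\tau$. In the inner zone, $K_\tau=(2\pi)^{-1}E_\tau\int e^{\tau\Theta}d\xi$. This differs from $(4\pi\tau)^{-1/2}E_\tau$ by a relative error of at most $\sqrt{8/7}-1$. Hence $K_\tau\ge G_\tau/4$ there.

Since $\Omega''\ge1$ on $[-R,R]$,

$$E_\tau(x)\le e^{kx+\tau\Omega(k)}\,e^{-\tau(k-k_\tau(x))^2/2}\qquad(|k|\le R).\tag{15}$$

It follows that, for every $L\geq0$,

$$\int G_\tau(x)\,e^{-kx-\tau\Omega(k)}\left(1+\sqrt\tau\,|k_\tau(x)-k|\right)^Ldx\le C_L .\tag{16}$$

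In the inner zone, one uses $k_\tau$ as the integration variable, with $|dx|\le3\tau|dk_\tau|$. Outside it, the denominator of $G_\tau$ makes the integral converge.

The kernel $K_\tau$ may change sign, but this does no harm. Let $\asymp$ denote equality up to positive bounded factors. If $R$ is large enough, then

$$K_\tau*\psi\asymp G_\tau*\psi\asymp W_\tau*\psi\qquad\text{whenever }\psi>0,\ |\psi'|\le M\psi ,\tag{17}$$

uniformly in $\tau>0$. Small and large $\tau$ are treated separately.

For $\tau\le1$, Eq. (14) with $k=\pm(M+1)$ gives

$$|K_\tau(x)|\le C_M\tau^{-1/2}(1+x^2/\tau)^{-1}e^{-(M+1)|x|}.$$

Since $\int K_\tau=1$, there is $\tau_0\le1$, depending only on $M$, such that $|K_\tau*\psi-\psi|\le\psi/2$ for $\tau\le\tau_0$. For such $\tau$, one also has $G_\tau*\psi\asymp\psi$, by $|K_\tau|\le CG_\tau$ and Eq. (16) with $k=\pm M$. Finally, $W_\tau*\psi\asymp\psi$, because $W_\tau\asymp e^{-R|x|}$.

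For $\tau\ge\tau_0$, the three kernels are comparable in the inner zone. Outside it, they are bounded by an absolute constant times $\tau^{-1/2}E_\tau$. On the real interval, $7k^2/8\le\Omega\le9k^2/8$. Therefore $E_\tau\le e^{-R|x|+9R^2\tau/8}$ everywhere, and $E_\tau\ge e^{-1}$ for $|x|\le\tau_0$. For $R\ge8M$, this gives

$$\int_{\rm outer}E_\tau e^{M|x|}dx\le2e^{-R^2\tau_0/3},\qquad\int_{\rm inner}E_\tau e^{-M|x|}dx\ge2\tau_0e^{-M-1}.$$

For large $R$, the outer contribution is thus an arbitrarily small fraction of the inner one. This proves Eq. (17), and $R$ is now fixed.

Next, consider two consecutive time steps, with $0<\sigma\le1+\tau$. For given points $X$ and $z$, put $k=k_{\tau+\sigma}(X-z)$ and

$$\Gamma=1+\sqrt{1+\tau}\,|k_\tau(X-y)-k|+\sqrt\sigma\,|k_\sigma(y-z)-k| .$$

Then

$$\int W_\tau(X-y)\,G_\sigma(y-z)\,\Gamma^L\,dy\le C_L\,W_{\tau+\sigma}(X-z).\tag{18}$$

Indeed, by Eq. (15),

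$$W_\tau(X-y)\left(1+\sqrt{1+\tau}\,|k_\tau-k|\right)^L\le C_L(1+\tau)^{-1/2}e^{k(X-y)+\tau\Omega(k)} .$$

One integrates over $y$ by Eq. (16), and uses $1+\tau+\sigma\le2(1+\tau)$.

By Eq. (17), $\phi(s)\asymp W_s*\phi_0>0$. The function $W_s*\phi_0$ again obeys $|\psi'|\le M\psi$. Moreover,

$$|\partial_x^j\phi|\le C_j\phi,\qquad G_\tau*\phi(s)+W_\tau*\phi(s)\le C\phi(s+\tau).\tag{19}$$

The first bound follows from $|\partial_x^j\phi_0|\le C_j\phi_0$. In the second, both terms are comparable to $W_\tau*W_s*\phi_0$. By Eq. (17), the factor $W$ with the smaller index may be replaced by $G$, and then Eq. (18) applies.

The effect of replacing $H$ by $\Omega$ can now be estimated. By Eq. (7), $\Omega-H=\varepsilon^{N+1}\,\Xi(k)(k-2R)^{N+5}$, where $|\Xi|\le C(1+|k|)^{-2}$ in the strip. The operator $\Xi(\partial_x)$ is therefore a convolution with a kernel bounded by $Ce^{-R|x|}$. Suppose that $\Phi>0$, that $\Phi(y)\le Ce^{M|x-y|}\Phi(x)$, and that all ratios $\partial_x^j\Phi/\Phi$ are bounded. Then

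$$\Phi^{-1}(\Omega-H)(\partial_x)\Phi=O(\varepsilon^{N+1}),\quad\text{together with all its $x$-derivatives.}\tag{20}$$

Eqs. (19) and (20), with $\Phi=\phi$, prove the statements about $u$ in (A).

We turn to the averages. Fix a point $(T,X)$ and a time $0\le s\le T$, and write

$$\tau=T-s,\qquad m=1+\min(s,\tau),\qquad\ell(s,y)=k_\tau(X-y).$$

For $1\le r<\infty$, define

$$\|f\|_{r,s}^r=\frac1{\phi(T,X)}\int W_\tau(X-y)\,\phi(s,y)\,|f(s,y)|^r\,dy .$$

By Eq. (19), the weight has bounded total mass. We say that $f$ belongs to the class $\mathcal C(\mu,\beta)$ if, for all $j\geq0$ and $r$,

$$\|\partial_x^jf\|_{r,s}\le C_{j,r}\,m^{-\min(\mu+j,\,3)/2}\,\Lambda(s)^\beta ,\tag{21}$$

with constants independent of $T,X,s$ and $\varepsilon$. Differentiation raises $\mu$ by one. By Hölder's inequality, both indices add under multiplication. Taking $s=T$ and using Sobolev's inequality on $|y-X|\le1$, one finds that every member of $\mathcal C(\mu,\beta)$ obeys $|\partial_x^jf(t,x)|\le C_j\Lambda(t)^\beta$.

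Let $\nabla^j=\sum_i\binom ji(-\ell)^{j-i}\partial_y^i$, which is $(\partial_y-\ell)^j$ with $\ell$ held fixed. Define

$$\mathcal M_j[f](s)=\left\|\phi^{-1}\nabla^j(\phi f)\right\|_{r,s},\qquad P_\sigma f(s)=\frac{K_\sigma*(\phi f)(s-\sigma)}{\phi(s)} .$$

The basic estimate is that, for $0<\sigma\le\min(s,1+\tau)$,

$$\mathcal M_{i+j}[P_\sigma f](s)\le C\sigma^{-i/2}\sum_{l=0}^j(1+\tau)^{-(j-l)/2}\,\mathcal M_l[f](s-\sigma).\tag{22}$$

To prove it, write $\nabla^{i+j}(\phi P_\sigma f)$ at the point $y$ as

$$\int\left[(\partial-\ell)^iK_\sigma\right](y-z)\ \left[(\partial-\ell)^j(\phi f)\right](s-\sigma,z)\,dz,\qquad\ell=\ell(s,y).$$

In the first factor, expand $\ell$ about $k_\sigma(y-z)$. The difference is at most $\Gamma/\sqrt\sigma$. By Eq. (14), this factor is bounded by $C\sigma^{-i/2}\Gamma^iG_\sigma(y-z)$. In the second factor, expand $\ell$ about $k_{\tau+\sigma}(X-z)=\ell(s-\sigma,z)$. The difference is at most $\Gamma/\sqrt{1+\tau}$. This factor is therefore bounded by

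$$C\,\Gamma^j\sum_{l=0}^j(1+\tau)^{-(j-l)/2}\,|\nabla^l(\phi f)|(s-\sigma,z).$$

By Eq. (19), the measure $G_\sigma(y-z)\phi(s-\sigma,z)\,dz/\phi(s,y)$ has bounded mass. Jensen's inequality then moves the $r$-th power inside the $z$-integral. Integration over $y$ by Eq. (18) gives Eq. (22).

Apply this first to $f=1$, for which $P_\sigma f=1$. If $\min(s,\tau)\ge1$, the choice $\sigma=\min(s,\tau)$, $j=0$ gives $\mathcal M_i[1]\le Cm^{-i/2}$. Otherwise, the same bound follows from Eq. (19). Now $\phi^{-1}\nabla^i\phi$ is the polynomial $B_i$, evaluated at $u-\ell,u_x,u_{xx},\dots$. It has weight $i$, and its highest derivative occurs linearly with coefficient 1. Induction on $i$, with Hölder's inequality, yields

$$\|u-\ell\|_{r,s}\le Cm^{-1/2},\qquad\|\partial_x^ju\|_{r,s}\le Cm^{-(j+1)/2}\quad(j\ge1).$$

Hence

$$u\in\mathcal C(0,0),\qquad u_x\in\mathcal C(2,0).\tag{23}$$

Furthermore, $\nabla^j(\phi f)=\sum_i\binom ji(\nabla^{j-i}\phi)\,\partial_y^if$. By induction on $j$, the class $\mathcal C(\mu,\beta)$ is unchanged if the left-hand side of Eq. (21) is replaced by $\mathcal M_j[f]$.

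We can now determine the action of the integral operator:

$$\mathcal I:\ \mathcal C(3,\beta)\to\mathcal C(0,\beta),\qquad\qquad\mathcal I:\ \mathcal C(2,\beta)\to\mathcal C(0,\beta+1).\tag{24}$$

Let $f\in\mathcal C(\mu,\beta)$ with $\mu=2$ or $3$. Put $Z=\mathcal If$ and $\beta'=\beta+3-\mu$. Since $|K_\tau|\le C(1+\tau^{-1/2})W_\tau$,

$$|Z(T,X)|\le C\Lambda(T)^\beta\int_0^T(1+\tau^{-1/2})\,m^{-\mu/2}\,ds\le C\Lambda(T)^{\beta'}.\tag{25}$$

It remains to bound $\mathcal M_j[Z](s)$ for $j\ge1$. For $s\le1$, use $Z=\int_0^sP_\sigma f\,d\sigma$ and Eq. (22) with $i=0$. For $s\ge1$, put $\sigma_0=\min(s/2,1+\tau)$, so that $m/4\le\sigma_0\le m$. By the semigroup property,

$$Z(s)=P_{\sigma_0}Z(s)+\int_0^{\sigma_0}P_\sigma f(s)\,d\sigma .$$

By Eqs. (22) and (25), the first term contributes at most $Cm^{-j/2}\Lambda^{\beta'}$. In the integral, the value of $m$ at time $s-\sigma$ is at least half its value at time $s$. For $\sigma\le1$, place all the derivatives on $f$ in Eq. (22). The contribution is at most $Cm^{-3/2}\Lambda^\beta$. For $\sigma\ge1$, place $3-\mu$ derivatives on $f$ and the rest on the kernel. The contribution is at most

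$$C\Lambda^\beta m^{-3/2}\int_1^m\sigma^{-(j+\mu-3)/2}\,d\sigma\le Cm^{-\min(j,3)/2}\Lambda^{\beta'} .$$

In the last step, the integral produces a logarithm in two cases. For $\mu=3$, $j=2$, it is absorbed by the spare factor $m^{-1/2}$. For $\mu=2$, $j=3$, it is absorbed by the extra power of $\Lambda$. This proves Eq. (24). Each constant $C_{j,r}$ of $\mathcal If$ is bounded linearly by finitely many of those of $f$. The argument also applies when $T$ is restricted to an interval $[0,T_1]$, with constants independent of $T_1$.

Statement (A) now follows by induction. Assume that $Y_i\in\mathcal C(0,\lfloor i/p\rfloor)$ for $i<n$. Since $\lfloor i/p\rfloor+\lfloor j/p\rfloor\le\lfloor(i+j)/p\rfloor$, the same holds for $[\varepsilon^i]\log Y$. Put $w=u+\partial_x\log Y$. By Eq. (23), the coefficients of $\varepsilon^i$ in $w$, in $w_x$, and in the higher derivatives of $w$ belong to $\mathcal C(\mu,\lfloor i/p\rfloor)$ with $\mu=0$, $2$ and $3$, respectively.

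The monomials in Eq. (6) with at least two derivatives therefore contribute to $[\varepsilon^n]\mathcal N(Y)$ an element of $\mathcal C(3,\lfloor n/p\rfloor)$. The remaining monomials, $\varepsilon^ib_iw^iw_x$, have $i\ge p$. They contribute only when $n\ge p$, and then give an element of $\mathcal C(2,\lfloor n/p\rfloor-1)$. By Eq. (24), $Y_n\in\mathcal C(0,\lfloor n/p\rfloor)$. This proves Eq. (11), and the same bound for $[\varepsilon^n]\log Y$. It also shows that

$$u^{(p)}=b_p\,\partial_x\mathcal I(u^pu_x)+O(1).\tag{26}$$

Next, consider statement (B). Set $\varepsilon=0$ and choose

$$\phi_0(x)=e^x\sum_{j\ge1}\operatorname{sech}(x-2^j),\qquad w_0=\phi_0'/\phi_0 .$$

Then $|w_0|\le2$, and all derivatives of $w_0$ are bounded. The Galilean transformation $x\to x+2t$ removes the factor $e^x$ and replaces $u$ by $1+u$. In the new frame,

$$\phi=\sum_j\phi_j,\qquad\phi_j=\psi(t,x-2^j),\qquad\psi=K_t*\operatorname{sech},$$

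and the driving term is $f[u]=(1+u)^pu_x$. Let $Z_0'$ be the bounded initial value assigned to $u^{(p)}$. By Eq. (26), it suffices to prove Eq. (12) for $Z_x$, where

$$Z=b_p\,\mathcal If[u]+\phi^{-1}K_t*(\phi(0)Z_0).$$

Each $\phi_j$ generates a rarefaction fan, and neighboring fans are separated by shocks. Consider first a single fan:

$$\psi(s,y)=\frac{e^{-y^2/4s}}{\sqrt{4\pi s}}\int e^{yz/2s-z^2/4s}\operatorname{sech}z\,dz .\tag{27}$$

For $s\ge1$ and $|y|\le s$, the integral is comparable to 1. The normalized integrand is a probability density in $z$ with bounded moments. In this region, $v=\psi_y/\psi$ therefore obeys

$$v=-\frac y{2s}+O(s^{-1}),\qquad v_y=-\frac1{2s}+O(s^{-2}).$$

Both $v$ and $v_y$ are bounded everywhere.

Let $T\ge1$, $|X|\le T/2$ and $k=-X/2T$. The density $K_{T-s}(X-y)\psi(s,y)/\psi(T,X)$ is that of

$$y=-2ks+(1-s/T)z+\sqrt{2s(T-s)/T}\ \xi .$$

Here $z$ has the density of Eq. (27) at the point $(T,X)$, and $\xi$ is an independent standard Gaussian variable. For $s\ge1$, the fourth moment of $y+2ks$ is $O(s^2)$, so that $|y|>s$ has probability $O(s^{-2})$. The mean of $f[v]$ is therefore $-(1+k)^p/2s+O(s^{-3/2})$. Integration over $s$ gives

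$$\int_0^TK_{T-s}*(\psi f[v])(s)\,ds\,\Big|_X=\psi(T,X)\left(-\tfrac12(1+k)^p\log T+O(1)\right).\tag{28}$$

Now take $d=2^n$ with $n$ large, $T=\theta d$ with $\theta=2$ or $4$, and $|X-3d/2|\le1$. This places $X$ on the shock between the fans $n$ and $n+1$. For $j=n,n+1$, the slopes $k_j=-(X-2^j)/2T$ equal $\mp1/(4\theta)+O(1/d)$. Put $\chi=\phi-\phi_n-\phi_{n+1}$ and $v_j=\partial_x\phi_j/\phi_j$.

The quantity $f[u]$ is a polynomial in $\phi_x/\phi$ and $\phi_{xx}/\phi$. These ratios are averages, with weights $\phi_j/\phi$, of the corresponding bounded ratios for the $\phi_j$. Comparing with the larger of $\phi_n$ and $\phi_{n+1}$, one finds, at all times and positions,

$$\left|\phi f[u]-\phi_nf[v_n]-\phi_{n+1}f[v_{n+1}]\right|\le C\left(\chi+\sqrt{\phi_n\phi_{n+1}}\right).\tag{29}$$

The first error term contributes $CT\chi(T,X)$ to $\phi\,\mathcal If$. All the other centers $2^j$ lie at distance at least $d-1$ from $X$, and $\psi(T,y)\le2\exp(-|y|/2\theta+T/4\theta^2)$. Hence $\chi(T,X)\le Cne^{-d/4\theta}$, whereas $\phi_n(T,X)\asymp T^{-1/2}e^{-d/16\theta}$. The contribution of $\chi$ to $Z$ is thus exponentially small in $d$. The same holds in the term containing $Z_0$, which grows at most linearly.

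For the second error term, use

$$\psi(s,y)\le C(1+s)^{-1/2}e^{ky+k^2s}\qquad(|k|\le\tfrac12).$$

By Eq. (27), the two sides are comparable when $s=T$, $y=X-2^j$ and $k=k_j$. Convolving the geometric mean of these two exponential bounds with the heat kernel gives

$$K_{T-s}*\sqrt{\phi_n\phi_{n+1}}(s)\Big|_X\le C\sqrt{\frac T{1+s}}\ e^{-(T-s)(k_n-k_{n+1})^2/4}\ \sqrt{\phi_n\phi_{n+1}}(T,X).$$

As $|k_n-k_{n+1}|=1/(2\theta)$, the integral over $s$ is $O(\phi(T,X))$.

Finally, the bounded first moment in Eq. (27) gives $K_T*(\phi_j(0)Z_0)=\phi_j\,(Z_0(2^j)+O(1))$ for $j=n,n+1$. Together with Eqs. (28) and (29), this yields

$$Z(T,X)=\frac{\phi_nA_n+\phi_{n+1}A_{n+1}}{\phi_n+\phi_{n+1}}+O(1),\qquad A_j=Z_0(2^j)-\frac{b_p}2\Big(1\mp\frac1{4\theta}\Big)^p\log d ,$$

with the upper sign for $j=n$. The function $\log(\phi_n/\phi_{n+1})$ vanishes at $X=3d/2$, and its slope is $-1/(2\theta)+O(1/d)$. The weights therefore change by a fixed amount across the interval $|X-3d/2|\le1$, and

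$$\sup_x|Z_x(T,x)|\ge c\,|A_n-A_{n+1}|-C .$$

The values of $A_n-A_{n+1}$ for $\theta=2$ and $\theta=4$ differ by a nonzero multiple of $\log d$, whatever $Z_0$ may be. At one of the two times, $\sup_x|Z_x|\ge c'\log d-C$. This proves (B).

At fixed $t$ and $x$, the corrections of Eq. (10) are continuous at $\varepsilon=0$, by Eq. (14) and dominated convergence. Thus (B) also excludes a bound on $u^{(p)}$ that is uniform in time and in small $\varepsilon>0$.

To prove (C), let $\Phi=e^q$ be built from the exact solution, with $q_t=F+\varepsilon^{N+1}g$ and $\Phi(0)=\phi_0$. By Eq. (20) and Duhamel's formula, $Y=\Phi/\phi$ obeys

$$Y=1+\mathcal I\,\mathcal N(Y)+\varepsilon^{N+1}\mathcal I(Y\tilde g),$$

where $\tilde g$ is bounded with all its $x$-derivatives. Put $\bar Y=1+\sum_{i\le N}\varepsilon^iY_i$ and $\rho=Y-\bar Y$. We say that a function is $O(\eta)$ in a class if each constant in Eq. (21) is $O(\eta)$.

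On the time interval considered, $\Lambda\le C|\log\varepsilon|$ and $m\le2\varepsilon^{-J}$. The first bound shows that $\bar Y-1=O(\varepsilon^{1/2})$ in $\mathcal C(0,0)$. The second shows that a function which is uniformly $O(\eta)$, together with all its $x$-derivatives, is $O(\eta\varepsilon^{-3J/2})$ in $\mathcal C(3,0)$.

Let $[0,T_1]$ be an interval on which $|\rho|\le\varepsilon^{2J}$. On it, $1/2\le Y\le2$. Since $Y_x=(w-u)Y$, all derivatives of $Y$ and $\rho$ are bounded. Interpolation between $\rho$ and its high derivatives gives $|\partial_x^j\rho|\le C_j\varepsilon^{3J/2}$. Hence $\rho=O(1)$ in $\mathcal C(0,0)$. The same is true of $Y$, and of $1/(\bar Y+\vartheta\rho)$ for $0\le\vartheta\le1$.

By Taylor's formula, $\mathcal N(\bar Y)$ differs from its expansion through order $N$ by $\varepsilon^{N+1}$ times a function bounded, with each derivative, by a power of $|\log\varepsilon|$. Eqs. (10) and (24) then give

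$$\rho=\mathcal I\left(\mathcal N(Y)-\mathcal N(\bar Y)\right)+O(\varepsilon^{N+1-2J})\quad\text{in }\mathcal C(0,0).\tag{30}$$

Suppose that $\rho=O(\eta)$ in $\mathcal C(0,0)$. The same then holds for

$$\log Y-\log\bar Y=\rho\int_0^1(\bar Y+\vartheta\rho)^{-1}d\vartheta .$$

Every monomial of $V$ carries a factor $\varepsilon$ and at least one derivative. Therefore $\mathcal N(Y)-\mathcal N(\bar Y)=O(\varepsilon\eta)$ in $\mathcal C(2,0)$. By Eqs. (24) and (30),

$$\rho=O(\varepsilon^{1/2}\eta+\varepsilon^{N+1-2J})\quad\text{in }\mathcal C(0,0).$$

Starting from $\eta=1$, finitely many repetitions give $\rho=O(\varepsilon^{N+1-2J})$, with constants independent of $T_1$. Since $N\ge4J$, this improves the assumption $|\rho|\le\varepsilon^{2J}$ when $\varepsilon$ is small. As $\sup_x|\rho|$ is continuous in time and vanishes initially, one may take $T_1=T_0$.

Thus $w-u=\partial_x\log\bar Y+O(\varepsilon^{n+1})$. A term of order $i\ge n+1$ in the expansion of $\partial_x\log\bar Y$ has size

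$$\varepsilon^i\Lambda^{\lfloor i/p\rfloor}\le\varepsilon^{n+1}\Lambda^{\lfloor(n+1)/p\rfloor}(\varepsilon\Lambda)^{i-n-1}.$$

Since $\varepsilon\Lambda$ is small, Eq. (13) follows.

We now return to Eq. (1). After the quadratic substitution,

$$h_1=\alpha_1+\alpha_2-\alpha_3,\qquad a_1=3\alpha_2,\qquad b_1=3(\alpha_3-\alpha_1).$$

At $\varepsilon=0$, the correction $\zeta=u^{(1)}$ obeys

$$\zeta_t=2(u\zeta)_x+\zeta_{xx}+\partial_x\left(b_1uu_x+(\alpha_4-h_1)u_{xx}\right),\tag{31}$$

where $u$ solves the Burgers equation. This is Eq. (49) of [6] and Eq. (6.11) of [5], whose boundedness was left open there. By (A) and (B), *its solution with zero initial value is always $O(\log t)$, and is bounded for all smooth bounded data if and only if $\alpha_1=\alpha_3$.* Condition (2) plays no role. In [5], the two conditions $\alpha_1=\alpha_3$ and $\alpha_2=\alpha_4$ were required for a bounded *polynomial* correction. The second of these is seen to be unnecessary once non-polynomial terms are allowed.

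For an ideal gas, with ratio of specific heats $\gamma$, the coefficients derived in [6] are $h_1=(\gamma-7)/12$ and $\alpha_2=-1/3$. Hence

$$b_1=\frac{3-\gamma}4 .\tag{32}$$

Unless $\gamma=3$, the algorithm of [6] produces an unbounded correction for some bounded data. The growth in the example above is fed by rarefaction fans, which are absent from the wave solutions tested numerically in [5].

This first-order growth can be removed by one more use of the freedom in the expansion. Introduce the coordinate and field

$$\tilde x=x+\lambda q(t,x),\qquad\tilde w=\frac w{1+\lambda w},\qquad\lambda=O(\varepsilon).\tag{33}$$

This reciprocal transformation is the finite form of the term $\partial_x(u\,\partial_x^{-1}u)$ contained in the standard analysis [3, 4]. That term is unbounded when expanded in $\varepsilon$ [5]. Eq. (33) itself, however, is a change of variable whose derivative, $1+\lambda w$, stays close to 1. The potential is unchanged, with $q_{\tilde x}=\tilde w$, and

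$$\tilde w_t=\partial_{\tilde x}\tilde F,\qquad\tilde F=(1-\lambda\tilde w)F[w],\qquad w=\frac{\tilde w}{1-\lambda\tilde w},\qquad\partial_x=\frac1{1-\lambda\tilde w}\,\partial_{\tilde x}.$$

For $\lambda$ a constant multiple of $\varepsilon$, the expansion of $\tilde F$ has the form of Eq. (3). The new initial datum has bounds that are uniform in $\varepsilon$. With $k=\tilde k/(1-\lambda\tilde k)$, one finds, through order $N$,

$$\tilde H''(\tilde k)=\frac{H''(k)}{(1-\lambda\tilde k)^3},\qquad\tilde a(\tilde k)=\frac{a(k)}{(1-\lambda\tilde k)^2},\qquad\text{so that}\qquad\tilde\nu(\tilde k)=\frac{\nu(k)}{1+\lambda k}.\tag{34}$$

Since $\nu=1+\varepsilon b_1k+O(\varepsilon^2)$, the choice $\lambda=\varepsilon b_1$ gives $p\ge2$. Statement (A) then yields the following.

**(D)** *For every perturbation in Eq. (1) or Eq. (3), the coordinate of Eq. (33) with $\lambda=\varepsilon b_1$ gives an integrable NF and a first-order correction that is bounded for all smooth bounded data. For Eq. (3), the correction of order $n$ is $O(\Lambda^{\lfloor n/2\rfloor})$. If $\nu$ is affine in $k$ through order $N$, all the corrections through that order are bounded.*

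The return to the original coordinate, $x=\tilde x-\lambda q$, causes no loss, because the corrections to $q=\log\phi+\log Y$ obey the same bounds. For the gas, $\lambda=\varepsilon(3-\gamma)/4$.

To summarize, a perturbed Burgers equation in conservation form has an integrable Normal Form in all orders, with corrections that grow at most logarithmically for arbitrary smooth bounded data. Boundedness is decided by the viscous central invariant alone, and in first order it can always be achieved by a change of coordinate. The exponent in Eq. (11) has been shown to be optimal only in the first order in which growth occurs. For equations with higher derivatives, the regularity required in (C) remains a hypothesis. The conclusions for the gas concern its reduced equation, and no estimate is claimed for the full gas-dynamical system.
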